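# Inviscid limit of the compressible Navier–Stokes equations for general pressure laws and every adiabatic exponent γ > 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the vanishing viscosity limit from the one-dimensional isentropic Navier–Stokes equations to a relative finite-energy entropy solution of the Euler equations, for large data with vacuum and genuinely nonlinear $C^2$ pressure laws. At the vacuum, the local adiabatic exponent need only converge, and its limit may be any $\gamma\in(1,\infty)$. At large densities, this exponent need only be bounded above, and the sound speed bounded below. Earlier results for non-polytropic gases assumed a $C^4$ pressure, power-law expansions at both ends, and $\gamma<3$. The proof replaces expansions of the entropy kernel by a maximum principle, and reduces the Young measure by pairing entropies with almost complementary supports.

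## 1. Introduction

A barotropic gas on the line, with density $\rho\ge0$, velocity $u$, momentum $m=\rho u$ and pressure $p(\rho)$, obeys the Euler equations
$$\rho_t+m_x=0,\qquad m_t+\Big(\frac{m^2}{\rho}+p(\rho)\Big)_x=0\tag{1.1}$$
on $\mathbb R^2_+=(0,\infty)\times\mathbb R$. With a viscosity $\varepsilon\in(0,1]$, it obeys the Navier–Stokes equations
$$\rho_t+(\rho u)_x=0,\qquad(\rho u)_t+(\rho u^2+p(\rho))_x=\varepsilon u_{xx}.\tag{1.2}$$
We show that large solutions of (1.2) converge to solutions of (1.1) for the following gases.

**Definition 1.1.** A pressure law $p\in C([0,\infty))\cap C^2((0,\infty))$ with $p(0)=0$ is *admissible* if:

- **(H1)** $p'>0$ and $\rho p''+2p'>0$ for $\rho>0$;
- **(H2)** $\rho p''/p'\to\gamma-1$ as $\rho\to0$, for some $\gamma\in(1,\infty)$;
- **(H3)** $\liminf_{\rho\to\infty}p'>0$ and $\limsup_{\rho\to\infty}\rho p''/p'<\infty$.

**Remark 1.2.** Condition (H1) is strict hyperbolicity and genuine nonlinearity. The laws $\rho^2+\rho^4$, $\rho^3+\rho^5$, $\rho^4/(1+\rho^3)$ and $\rho\log(1+\rho)$ are admissible. The definition also allows $p=\rho^2|\log\rho|$ near the vacuum, and $p'=\rho^{2+\sin\log\log\rho}$ at large densities.

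For $p=\kappa\rho^\gamma$, bounded solutions of (1.1) were constructed by DiPerna [6], Lions, Perthame and Tadmor [13], and Lions, Perthame and Souganidis [12], among others. Chen and LeFloch [3] treated general laws with an expansion at the vacuum and $\gamma<3$. LeFloch and Westdickenberg [11] introduced the finite-energy framework, in which Chen and Perepelitsa [4] proved the limit from (1.2) to (1.1) for all exact power laws with $\gamma>1$.

Schrecker and Schulz [14, 15] obtained this limit for $C^4$ laws with an expansion $\kappa_1\rho^\gamma(1+O(\rho^{\gamma-1}))$, $\gamma<3$, at the vacuum and an expansion $\kappa_2\rho(1+O(\rho^{-a}))$ at infinity, both four times differentiable. The compactness framework of Chen, Huang, Li, Wang and Wang [2], used in one dimension in [1], replaces the second expansion by $\kappa_2\rho^{\gamma_2}(1+O(\rho^{-a}))$ with $1<\gamma_2\le\gamma<3$. Every law in [1, 2, 4, 14, 15] is admissible. For small $BV$ data, see Chen, Kang and Vasseur [5].

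Fix end states $(\rho_\pm,u_\pm)$ with $\rho_\pm>0$, and smooth monotone functions $(\bar\rho,\bar u)(x)$ equal to them for large $\pm x$. Let $e(\rho)=\int_0^\rho p(y)y^{-2}dy$ and $h=(\rho e)'$. The relative energy is
$$\mathcal E[\rho,u]=\int_{\mathbb R}\Big(\tfrac12\rho(u-\bar u)^2+e^*(\rho,\bar\rho)\Big)dx,\qquad e^*=\rho e(\rho)-\bar\rho e(\bar\rho)-h(\bar\rho)(\rho-\bar\rho).$$
Weak entropy pairs have the form $\eta^\psi=\int\psi(s)\chi\,ds$, $q^\psi=\int\psi(s)\sigma\,ds$, where the kernels $\chi,\sigma$ are constructed in Section 3. We use the notion of solution of [15].

**Definition 1.3.** A pair $(\rho,m)$ is a *relative finite-energy entropy solution* if:

1. $\mathcal E[\rho,u](t)$ is bounded, for almost every $t$, by a continuous increasing function of $t$;
2. it solves the Cauchy problem for (1.1) in the sense of distributions;
3. $\partial_t\chi+\partial_x\sigma=\partial_s^2\mathfrak m$ for a measure $\mathfrak m$, finite on each $(0,T)\times\mathbb R^2$, such that $\mathfrak m(U\times\mathbb R)\le0$ for every open $U\subset(0,T)\times\mathbb R$.

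We call $(\rho_0^\varepsilon,u_0^\varepsilon)\in(\bar\rho,\bar u)+H^1(\mathbb R)^2$ *admissible approximations* of $(\rho_0,u_0)$ if $\inf\rho_0^\varepsilon>0$, $(\rho_0^\varepsilon,\rho_0^\varepsilon u_0^\varepsilon)\to(\rho_0,\rho_0u_0)$ in $L^1_{loc}$, and
$$\sup_\varepsilon\Big(\mathcal E[\rho_0^\varepsilon,u_0^\varepsilon]+\varepsilon^2\int\frac{|\rho^\varepsilon_{0,x}|^2}{(\rho_0^\varepsilon)^3}dx\Big)<\infty .$$

**Theorem 1.4.** *Let $p$ be admissible, and let $\rho_0\ge0$ and $\mathcal E[\rho_0,u_0]<\infty$. Then smooth admissible approximations exist. For any admissible approximations, (1.2) has a unique global strong solution $(\rho^\varepsilon,u^\varepsilon)$. Every sequence $\varepsilon\to0$ has a subsequence along which $(\rho^\varepsilon,\rho^\varepsilon u^\varepsilon)$ converges to a relative finite-energy entropy solution of (1.1) with data $(\rho_0,\rho_0u_0)$. The convergence holds almost everywhere and in $L^{r_1}_{loc}\times L^{r_2}_{loc}$ for $r_1<2$, $r_2<3/2$.*

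**Remark 1.5.** One would like to assume only (H1) and $p\to\infty$. We do not prove this. In particular, we do not treat $p=\rho$, whose Riemann invariants are unbounded at the vacuum. For that law, bounded solutions of (1.1) were constructed by Huang and Wang [9].

As in [3, 12], the aim is to show that the Riemann invariants of the Young measure avoid the set where the averaged entropy kernel is positive. Those works take fractional derivatives of the kernel, which is not possible for a $C^2$ pressure. We instead pair an entropy supported near a characteristic cone with one that vanishes inside it, so that their contribution to the commutation relation lies on two thin strips. This proves the claim once the averaged kernel is known to be almost constant at small scales. For $\gamma<3$, that kernel is continuous. For $\gamma\ge3$, we prove a Liouville theorem for its blow-ups.

Several ingredients come from earlier work. Entropies with prescribed supports go back to Serre [16] and Shearer [17], and concentrating an entropy at an extreme value of a Riemann invariant is DiPerna's idea [6]. Our uniform estimates follow Kanel' [10] and [4]. Our div-curl lemma rests on Varadhan's interaction identity, for which see Golse and Perthame [7].

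Sections 2–4 construct and estimate the entropies. Section 5 contains the uniform estimates and the commutation relation. Section 6 treats the averaged kernel, and Section 7 completes the proof.

## 2. Elementary quantities

Write $\underline r=\min\{r,1\}$, and put
$$k=\int_0^\rho\frac{\sqrt{p'(y)}}y\,dy,\qquad c=\rho\sqrt{p'},\qquad v=\frac1\rho,\qquad\alpha=\frac{\gamma+1}{2(\gamma-1)}>\frac12 .$$
By (H2), $p'$ is regularly varying at $0$ with index $\gamma-1$. Thus $k$ is finite and $k\sim2\sqrt{p'}/(\gamma-1)$ as $\rho\to0$. By (H3), $k$ maps $(0,\infty)$ onto itself. We regard $p,c,v$ as functions of $k$, so that
$$p_k=c,\qquad v_k=-\frac1c,\qquad\beta:=\frac{c_k}c=\frac{\rho p''+2p'}{2(p')^{3/2}}>0 .$$

**Lemma 2.1.**

*(a) $k\beta\to2\alpha$ as $k\to0$, and $\beta\le C/\underline k$.*

*(b) $c/k\to0$ as $k\to0$ and $c/k\to\infty$ as $k\to\infty$. Also $c\le C(1+p)$ and $c_k\le C(1+c)$.*

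*(c) $\rho\le C(1+p)$ and $\rho+p+\rho e\le C(1+e^*(\rho,\bar\rho))$.*

*Proof.* Part (a) follows from (H2) and (H3). It shows that $c$ is regularly varying at $0$ with index $2\alpha>1$, and that $c_k\le Cp_k$ for $k\ge1$. Since $c$ increases, $k/(2c(k))\le v(k/2)$, which tends to $0$ as $k\to\infty$. This proves (b).

By (H3), $\rho\le C(1+p)$, so $e\to\infty$. Since $\rho p''\le Cp'$ on $(0,\infty)$, we have $p(\rho)\le Cp(\rho/2)\le C\rho e(\rho)$. Part (c) follows. ∎

## 3. Entropy and entropy flux kernels

Write $\eta=\rho E$ and $q=u\eta+Q$, with $E,Q$ defined on $\mathbb H=\{(k,u):k>0\}$. Then $(\eta,q)$ is an entropy pair exactly when
$$Q_k=cE_u,\qquad Q_u=cE_k.\tag{3.1}$$
Set $w=u+k$, $z=u-k$, $b=\beta/4$, $f_\pm=E\pm Q/c$ and $F_\pm=\sqrt c\,f_\pm$. System (3.1) is equivalent to each of
$$\begin{cases}\ \ \,\partial_wf_-=b(f_+-f_-),\\-\partial_zf_+=b(f_--f_+),\end{cases}\qquad\quad\begin{cases}\ \ \,\partial_wF_-=bF_+,\\-\partial_zF_+=bF_-.\end{cases}\tag{3.2}$$
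As $b>0$, integration along characteristics gives a *maximum principle*: when Cauchy or Goursat problems are solved towards increasing $k$, the values of $f_\pm$ are averages of the data.

The reflection $u\mapsto-u$ exchanges $f_+$ with $f_-$ and $w$ with $-z$. We call a statement obtained by this reflection a *mirror image*.

**Lemma 3.1.** *For $\psi\in C^1(\mathbb R)$ there is a unique solution $f^\psi_\pm$ tending to $\psi(u)$ locally uniformly as $k\to0$. It is the integral of $\psi$ against probability measures $K_\pm(k,u;ds)$ supported in $[z,w]$. Moreover,*
$$E_u^\psi=E^{\psi'},\qquad E_k^\psi=\frac{Q^{\psi'}}c,\qquad Q^\psi=\int_0^kcE^{\psi'}dk',\qquad|Q^\psi|\le p\|\psi'\|_\infty.\tag{3.3}$$

*Proof.* Solve with data $f_\pm=\psi$ on $k=k_0$. The solution at $(k,u)$ is an average of $\psi$ over $[z,w]$. Hence the solutions starting at $k_0<k_0'$ differ on $k=k_0'$ by at most the oscillation of $\psi$ on intervals of length $2k_0'$. By the maximum principle, they form a locally uniform Cauchy family as $k_0\to0$. The same comparison gives uniqueness. Translation invariance in $u$ and (3.1) give (3.3). ∎

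The measure $K=\frac12(K_++K_-)$ is symmetric about $u$. The kernels of Section 1 are $\chi=\rho K$ and $\sigma=u\chi+\frac c2(K_+-K_-)$. The functions $\psi=1,\ s,\ s^2/2$ generate $(E,Q)=(1,0),\ (u,p),\ (u^2/2+e,up)$. For two generating functions, we set
$$W(\psi_1,\psi_2)=E^{\psi_1}Q^{\psi_2}-E^{\psi_2}Q^{\psi_1}=\tfrac12\big(F_-^{\psi_1}F_+^{\psi_2}-F_+^{\psi_1}F_-^{\psi_2}\big).\tag{3.4}$$

**Lemma 3.2.** *Let $A\ge1$ and $\delta\le1$. If $|\psi|\le1$ and $\psi$ is supported in $[y-A\delta,y+A\delta]$, then*
$$|f^\psi_\pm|\le C_A\sqrt{c(\delta)/c(\underline k)}\qquad\text{for }|w-y|\le A\delta.\tag{3.5}$$

*Proof.* Take $y=0$. For $z\ge-2A\delta$, use $|f_\pm|\le1$. For $2A\delta\le-z\le2A+2$, let $M(z)=\sup_{|w|\le A\delta}|F_+|$. Here $b\le C/|z|$, and $F_-=0$ on $w=-A\delta$. So (3.2) gives $|F_-|\le C\delta M/|z|$ and $|\partial_zF_+|\le C\delta M/z^2$. Grönwall's lemma yields $|F_\pm|\le C\sqrt{c(\delta)}$. The maximum principle covers the rest of the strip. ∎

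**Lemma 3.3.** *The measures $K_\pm$ have densities, which are positive and continuous on $\{z<s<w\}$ and satisfy*
$$K_-\le C/\underline{(s-z)},\qquad K_+\le C/\underline{(w-s)}.\tag{3.6}$$
*For $r=w-s\in(0,k]$, they also satisfy*
$$K_-\le\frac C{\underline k}\sqrt{\frac{c(\underline r)}{c(\underline k)}},\qquad K_+\le\frac C{\underline r}\sqrt{\frac{c(\underline r)}{c(\underline k)}}.\tag{3.7}$$

*Proof.* Let $G(w,z;s)=K((s,\infty))$. Lemma 3.2 gives $G\le C\sqrt{c(\underline r)/c(\underline k)}$. Thus there is no atom at $w$ and, by reflection, none at $z$.

By (3.3), $f_+^{\psi'}=2\partial_wE^\psi$, so $G$ is nondecreasing in $w$. Integrating $\partial_wF_-=bF_+$ shows that $K_-$ has, for $s>z$, the density
$$K_-(w,z;s)=\int_s^w2b(w',z)\sqrt{\frac{c(w',z)}{c(w,z)}}\ d_{w'}G(w',z;s)\le\frac{C\,G(w,z;s)}{\underline{(s-z)}}.$$
This formula and its mirror image give (3.6) and the first bound in (3.7). In particular there are no atoms, so $G$ is continuous, and the formula gives continuity of $K_-$.

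If $\psi\ge0$ and $\psi(w)>0$, then $F_+^\psi(w,\cdot)$ is positive near the vacuum and increases as $z$ decreases. Hence $G>0$ for $s<w$, and so $K_->0$. Continuity and positivity of $K_+$ follow by reflection.

Finally, for $r\le\underline k$,
$$\sqrt{c(k)}\,K_+(w,z;s)=\sqrt{c(r)}\,K_+(w,w-2r;s)+\int_z^{w-2r}b\sqrt c\,K_-\,dz'.$$
The first term is at most $C\sqrt{c(r)}/r$. By the bound on $K_-$, the part of the integral with $k'\le1$ is at most $C\sqrt{c(r)}\int_r^1k'^{-2}dk'$. The part with $k'>1$ is at most $C\sqrt{c(r)c(k)}$. This proves the second bound in (3.7) for $r\le1$. For $r>1$, it follows from (3.6). ∎

**Lemma 3.4.** *If $\psi\in C_c^\infty$, then $\sup_u|f^\psi_\pm(k,u)|\to0$ as $k\to\infty$. Consequently $\sup_u|Q^\psi|=o(p)$.*

*Proof.* Let $D(k)=\|f_+-f_-\|_{L^2(du)}$. By (3.2),
$$\frac d{dk}\int(f_+^2+f_-^2)\,du=-\beta D^2.$$
We have $\beta\le B$ on $[1,\infty)$ for some $B$, and $\int_1^\infty\beta=\infty$. Split $[1,\infty)$ into consecutive intervals $J_n$ with $\int_{J_n}\beta=1$. Then $\int_{J_n}\beta D\to0$. We can therefore choose $k_n,\,k_n+\Delta_n\in J_n$, with $\Delta_n\ge1/(3B)$, at which $D\to0$.

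On $J_n$, the system is free transport up to an $L^2$ error $\int_{J_n}\beta D$. Hence
$$\|f_\pm(k_n,\cdot+2\Delta_n)-f_\pm(k_n,\cdot)\|_{L^2}\to0 .$$
Compare an interval of length $1/(3B)$ with $N$ successive translates of it by $2\Delta_n$. This shows that the $L^2$ norm of $f_\pm(k_n,\cdot)$ on it is at most $CN^{-1/2}+N\,o(1)$, uniformly in the interval. As $|\partial_uf_\pm|\le\|\psi'\|_\infty$, we get $\sup_u|f_\pm(k_n,u)|\to0$. The maximum principle and (3.3) finish the proof. ∎

## 4. Estimating entropy pairs at small scales

For small $\delta>0$, consider the rescaled law
$$c_\delta(k)=c(\delta k)/c(\delta),\qquad\beta_\delta(k)=\delta\beta(\delta k)=4b_\delta(k),$$
and its limit $c_0=k^{2\alpha}$, $\beta_0=2\alpha/k$. Let $W_\delta$ denote (3.4) for the law $c_\delta$. With $\psi_{y,\delta}=\psi((\cdot-y)/\delta)$,
$$W(\psi_{y,\delta},\Psi_{y,\delta})(k,u)=c(\delta)\,W_\delta(\psi,\Psi)\Big(\frac k\delta,\frac{u-y}\delta\Big).\tag{4.1}$$
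Define the weight $\omega_\delta(k)$ to be $\int_0^kc_\delta$ for $k\le1$ and $\beta_\delta(k)$ for $k>1$. It is bounded uniformly in $\delta$, and $\omega_0$ is comparable to $\min\{k^{2\alpha+1},k^{-1}\}$.

For the limit law, substitution in (3.2) shows that
$$K_+=C_\alpha\frac{(w-s)^{\alpha-1}(s-z)^\alpha}{k^{2\alpha}},\qquad K_-=C_\alpha\frac{(w-s)^\alpha(s-z)^{\alpha-1}}{k^{2\alpha}}.\tag{4.2}$$
Thus $e^{i\xi s}$ generates $E=e^{i\xi u}\varphi(k\xi)$, where $\varphi(x)$ is the multiple of $x^{1/2-\alpha}J_{\alpha-1/2}(x)$ with $\varphi(0)=1$. We use the classical fact that the Hankel transform $\mathcal Hg(\xi)=\int_0^\infty g(k)\varphi(k\xi)k^{2\alpha}dk$ is an automorphism of the even Schwartz functions, and is its own inverse up to a constant.

### 4.1. Entropies that vanish in a cone

**Lemma 4.1.** *Let $g,\vartheta\in C_c^\infty(\mathbb R)$ be even, with $\int\vartheta=0$. There are $A\ge1$ and even functions $\Psi_\delta$, defined for small $\delta\ge0$, with the following properties.*

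1. *Each derivative of $\Psi_\delta$, including $\Psi_\delta$ itself, is bounded uniformly in $\delta$, and $\Psi_\delta\to\Psi_0$ locally uniformly.*
2. *For the law $c_\delta$, the pairs generated by $\Psi_\delta$ and $\Psi_\delta'$ vanish in $\{z\le-A,\ w\ge A\}$ and satisfy $|F_\pm|\le C$.*
3. *Up to a fixed nonzero constant, $\widehat\Psi_0=|\xi|^{2\alpha}\,\widehat\vartheta\,\mathcal Hg$.*

*Proof.* We solve the entropy equation with $u$ as the evolution variable. Let $L_\delta$ be the self-adjoint operator on $L^2(c_\delta\,dk)$ associated with the form $\int c_\delta|E_k|^2dk$ on its maximal domain. Functions in the domain of $L_\delta$ satisfy $c_\delta E_k=-\int_0^kc_\delta L_\delta E$.

Set $\tilde E_\delta=\cos(u\sqrt{L_\delta})\,g$. This solution conserves energy and propagates with speed one. Write $\vartheta=\vartheta_1'$ with $\vartheta_1\in C_c^\infty$, and convolve in $u$:
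$$E=\vartheta*\tilde E_\delta,\qquad Q=c_\delta\,\partial_k(\vartheta_1*\tilde E_\delta).$$
This pair solves (3.1) and vanishes for $k\ge A+|u|$, which is the stated cone.

All $u$-derivatives of $E$ and $E_k$ are bounded in $L^2(c_\delta\,dk)$, and those of $Q$ and $Q_k$ are bounded in $L^2(dk/c_\delta)$, uniformly in $u$ and $\delta$. Since $c_\delta$ increases,
$$c_\delta E^2\le2\int_k^\infty c_\delta|EE_k|\le C,\qquad\frac{Q^2}{c_\delta}\le2\int_0^k\frac{|QQ_k|}{c_\delta}\le C .$$
The same holds for $u$-derivatives, so $|F_\pm|\le C$.

For small $\delta$, we have $2\alpha-\frac12\le k\beta_\delta\le2\alpha+1$ on $(0,1]$. Hence all $u$-derivatives of $E$ are $O(k^{-a})$ there, with $a=\alpha+\frac12$. The identity $E_k=c_\delta^{-1}\int_0^kc_\delta E_{uu}$ then gives $E_k=O(k^{1-a})$, and likewise for $u$-derivatives. This replaces $a$ by $(a-1)_+$. After finitely many steps, all $u$-derivatives of $E$ are bounded, while $E_k$ and $Q/c_\delta$ are $O(k)$. By Lemma 3.1, $(E,Q)$ is generated by $\Psi_\delta=E(0+,\cdot)$.

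For $\delta=0$, Hankel inversion gives
$$\tilde E_0=C\int e^{i\xi u}\varphi(k\xi)\,\mathcal Hg(\xi)\,|\xi|^{2\alpha}d\xi ,$$
which proves property 3. This function is smooth and even in $k$. It therefore solves the equation for $c_\delta$ up to the error $(\beta_0-\beta_\delta)\partial_k\tilde E_0$, which tends to zero uniformly for bounded $u$. The energy estimate gives $\tilde E_\delta-\tilde E_0\to0$ in $L^2(c_\delta\,dk)$, locally uniformly in $u$. With the bounds above, this gives $\Psi_\delta\to\Psi_0$. ∎

### 4.2. Estimates in the strips

**Lemma 4.2.** *Let $\psi\in C_c^\infty(-A,A)$, let $\Phi_\delta$ be either $\Psi_\delta$ or $\Psi_\delta'$ from Lemma 4.1, and let $k_1\ge2$. Then $W_\delta(\psi,\Phi_\delta)$ is supported in $\{|w|\le A\}\cup\{|z|\le A\}$. Moreover:*

*(a) $|W_0(\psi,\Phi_0)|\le C\omega_0$ and, uniformly for $k\le k_1/\delta$,*
$$\frac{W_\delta(\psi,\Phi_\delta)}{\omega_\delta}-\frac{W_0(\psi,\Phi_0)}{\omega_0}\to0\qquad\text{as }\delta\to0;$$

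*(b) $|W_\delta(\psi,\Phi_\delta)|\le C\delta\sqrt{c(\delta k)}$ for $k\ge2/\delta$;*

*(c) on the line $z=-A$, the difference between $F_+^\psi/\beta_\delta$ and its counterpart for $\delta=0$ tends to zero uniformly for $2A\le w\le k_1/\delta$.*

*Proof.* The first pair vanishes if $w\le-A$ or $z\ge A$. The second vanishes in the cone. This gives the support.

On bounded sets, $f_\pm$ and $\partial_uf_\pm$ converge uniformly as $\delta\to0$. Indeed, they are within $Ck_0$ of their data for $k\le k_0$, and the coefficients converge for $k\ge k_0$. For $k\le1$, (3.3) shows that $Q/\omega_\delta$ is an average of $E_u$, so it also converges uniformly. Thus (a) holds for bounded $k$.

Now consider the strip $|w|\le A$, $z\le-\ell$, $k\le k_1/\delta$, where $\ell\ge2A$. Here $b_\delta\le C/|z|$. For the first pair, $F_-$ vanishes on $w=w_0:=-A$. For the second, it vanishes on $w=w_0:=A$. In both cases $F_-=\int_{w_0}^wb_\delta F_+\,dw'$. The Grönwall argument of Lemma 3.2 bounds $F_+$ and gives
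$$F_+(w,z)=F_+(w,-\ell)+O(\ell^{-1}),\qquad\frac{F_-(w,z)}{b_\delta(w,z)}=\int_{w_0}^wF_+(w',-\ell)\,dw'+o(1).\tag{4.3}$$
Here $o(1)\to0$ as $\ell\to\infty$, uniformly in small $\delta\ge0$, because $\log(k\beta)$ is a uniformly continuous function of $\log k$ on $(0,2k_1]$. Letting $\delta\to0$ and then $\ell\to\infty$ in (4.3) and its mirror image proves (a) and (c).

For $\delta k\ge1$ in the strip $|w|\le A$, Lemma 3.2 gives $|F^\psi_\pm|\le C\sqrt{c(\delta k)}$, while $|F_\pm^{\Phi_\delta}|\le C$. Since $b_\delta\le C\delta$ there, $F_-$ gains a factor $\delta$ for each pair. This and its mirror image prove (b). ∎

### 4.3. A positive pair for the limit law

Fix an integer $n>\alpha+4$, and put
$$\|\Psi\|=\max_{j\le2}\ \sup_\xi\,(|\xi|^n+|\xi|^{-n})\,|\widehat\Psi^{(j)}(\xi)|.$$

**Lemma 4.3.** *For all $k>0$,*
$$\int|W_0(\Phi,\Psi)|\,du\le C\omega_0(k)\,\|\Phi\|\,\|\Psi\|.\tag{4.4}$$
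*There are $\lambda>0$ and a real even $\Psi_*$ with $\widehat\Psi_*\in C_c^\infty(\mathbb R\setminus\{0\})$ such that*
$$\int W_0(\Psi_*',\Psi_*)\,du\ge\lambda\,\omega_0(k).\tag{4.5}$$
*In the norm $\|\Psi\|+\|\Psi'\|$, the function $\Psi_*$ is a limit of even functions in $C_c^\infty$ with zero mean. It is also a limit of functions $\Psi_0$ from Lemma 4.1.*

*Proof.* Write $\langle x\rangle=1+|x|$. For $k\le1$, (4.4) follows from (3.3) and $|\Psi|+|\Psi'|\le C\|\Psi\|\langle s\rangle^{-2}$.

For $k\ge1$, separate the two endpoints in (4.2) by a partition of unity. This gives
$$F_+^\Psi=k^\alpha\int\widehat\Psi(\xi)\big(e^{i\xi w}a_1(k\xi)+e^{i\xi z}a_2(k\xi)\big)d\xi,$$
where $|a_1^{(j)}(x)|\le C|x|^{-\alpha-j}$ and $|a_2^{(j)}(x)|\le C|x|^{-\alpha-1-j}$. Two integrations by parts yield
$$|F_+^\Psi|\le C\|\Psi\|\big(\langle w\rangle^{-2}+k^{-1}\langle z\rangle^{-2}\big).$$
With its mirror image, this proves (4.4).

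Next, let $\tau$ rise smoothly from $0$ to $1$ on $[1,2]$, with $\sqrt\tau$ and $\sqrt{1-\tau}$ smooth. For $\Lambda>2$, define $\widehat\Psi_*\ge0$ by
$$\widehat\Psi_*(\xi)^2=\big(\tau(|\xi|)-\tau(|\xi|/\Lambda)\big)/|\xi| .$$
By (3.1) and Plancherel's theorem,
$$\int W_0(\Psi_*',\Psi_*)\,du=-c_0\,\partial_k\int(E^{\Psi_*})^2du=Ck^{2\alpha-1}\big(N(k)-N(\Lambda k)\big),$$
where $N(k)=\int\tau'(\xi)\varphi(k\xi)^2d\xi$.

We have $|\varphi|<1$ away from $0$. Together with the Bessel asymptotics, this shows that $N$ is comparable to $\min\{1,k^{-2\alpha}\}$ and that $1-N$ is comparable to $\min\{1,k^2\}$. Choose $k_0$ small and then $\Lambda$ large. Using the second comparison for $k\le k_0$ and the first for $k\ge k_0$, we find $N(k)-N(\Lambda k)\ge C^{-1}\min\{k^2,k^{-2\alpha}\}$. This is (4.5).

Finally, write $\widehat\Psi_*=\xi^{2n}\widehat g_1=|\xi|^{2\alpha}\xi^{2n}\mathcal Hg_2$ with $g_1,g_2$ even Schwartz functions. Approximate $g_1$ and $g_2$ in the Schwartz topology by even functions of compact support. In the second case, take $\vartheta$ to be $(-1)^n$ times the $2n$-th derivative of an even approximate identity. ∎

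## 5. Uniform estimates and the commutation relation

By (3.3), solutions of (1.2) satisfy
$$\partial_t\eta^\psi+\partial_xq^\psi=\varepsilon(E^{\psi'}u_x)_x-\varepsilon\Big(E^{\psi''}u_x^2+\frac{Q^{\psi''}}c\,u_xk_x\Big),\tag{5.1}$$
and both $|E^{\psi''}|$ and $|Q^{\psi''}|/c$ are at most $\|\psi''\|_\infty$.

We use the standard local theory for (1.2) (cf. [8, 10]). There is a unique strong solution with $\rho-\bar\rho\in C_tH^1$ and $u-\bar u\in C_tH^1\cap L^2_tH^2$, and it continues as long as $\rho$ and $1/\rho$ remain bounded.

**Proposition 5.1.** *For admissible approximations, the solutions of (1.2) are global. For $T>0$ and a bounded interval $I$, uniformly in $\varepsilon$,*
$$\sup_{t\le T}\Big(\mathcal E[\rho,u]+\varepsilon^2\int\frac{\rho_x^2}{\rho^3}\,dx\Big)+\varepsilon\int_0^T\!\!\int(u_x^2+k_x^2)\le C,\tag{5.2}$$
$$\int_0^T\!\!\int_I(\rho p+\rho|u|^3)\le C.\tag{5.3}$$

*Proof.* The velocity $\tilde u=u+\varepsilon\rho_x/\rho^2$ satisfies $\rho(\tilde u_t+u\tilde u_x)+p_x=0$. For $V=u$ and for $V=\tilde u$, we compute
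$$\frac d{dt}\mathcal E[\rho,V]+\mathcal D=\big[\bar u\,p(\bar\rho)\big]_{-\infty}^{\infty}-\int\Big(\big(p+\rho u(V-\bar u)\big)\bar u_x+\rho u\,h(\bar\rho)_x\Big)dx,$$
where $\mathcal D=\varepsilon\int u_x(u-\bar u)_x$ and $\mathcal D=\varepsilon\int k_x^2$, respectively. Lemma 2.1(c) and Grönwall's lemma give (5.2).

By the energy bound, each interval of a certain fixed length contains a set of unit measure on which $\rho\ge\frac12\min\rho_\pm$. It follows that
$$\varepsilon\int_0^T\sup_Iu^2\,dt\le C .$$
Since $\|(\rho^{-1/2})_x\|_{L^2}\le C/\varepsilon$, it also follows that $1/\rho\le C_\varepsilon$. Moreover $\rho(x)^{-1}\le2\rho(x_0)^{-1}+C_\varepsilon|x-x_0|$, so the local mass bound gives $\rho(x_0)\le C_\varepsilon$. Hence the solution is global.

Next, test the momentum equation with $\phi(x)\int_{-\infty}^x\phi\rho\,dx'$, where $\phi\in C_c^\infty$. The terms $\phi^2\rho^2u^2$ cancel, and (5.2) leaves
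$$\iint\phi^2\rho p\le C+\varepsilon\iint\phi^2\rho|u_x|\le C+C\Big(\iint\phi^2\rho^2\Big)^{1/2}.$$
As $\rho^2\le C(1+\rho p)$, the first bound in (5.3) follows.

For the second bound, take $\psi=s\sqrt{1+s^2}$. It is odd, $\psi'\ge|s|$, and $\psi''$ is bounded. Since $K$ is symmetric about $u$, we have $E(k,0)=0$, $E_u\ge|u|$ and $Q\ge0$. Therefore
$$q^\psi\ge\tfrac12\rho|u|^3 .$$
The second moment of $K$ is $u^2+2e$. Thus $|E|\le C(1+u^2+e)$ and $|E_u|\le C(1+|u|+\sqrt e)$.

Subtract from $\eta^\psi$ its affine Taylor polynomial in $(\rho,m)$ at the left end state, and modify the flux accordingly. The new entropy is bounded by a multiple of the energy density relative to that state. This holds near the state by smoothness, and away from it by the growth bound. The new flux vanishes at that state and is at least $\frac12\rho|u|^3-C(1+\rho+\rho u^2+p)$.

Test the corresponding version of (5.1) with a nonincreasing $\phi(x)$ that equals $1$ near $-\infty$, vanishes near $+\infty$, and has $\phi'\le-C^{-1}$ on $I$. All terms other than $\iint|\phi'|\rho|u|^3$ are controlled by (5.2) and the bound on $\varepsilon u^2$. ∎

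The entropy fluxes need not have the integrability required by the usual div-curl lemmas, so we use the following version.

**Lemma 5.2.** *For $i=1,2$, let $a_i^\varepsilon\ge0$ be continuous, with $\partial_ta_i^\varepsilon,\ \partial_xd_i^\varepsilon\in L^1_{loc}(\mathbb R^2_+)$. Suppose that $g_i^\varepsilon=\partial_ta_i^\varepsilon+\partial_xd_i^\varepsilon$ is bounded in $L^1_{loc}$, and that, weakly in $L^1_{loc}$,*
$$a_i^\varepsilon\rightharpoonup a_i,\qquad d_i^\varepsilon\rightharpoonup d_i,\qquad a_1^\varepsilon d_2^\varepsilon-a_2^\varepsilon d_1^\varepsilon\rightharpoonup\Theta .$$
*Then $\Theta=a_1d_2-a_2d_1$ almost everywhere.*

*Proof.* We may assume that $\sum_i(|g_i^\varepsilon|+a_i^\varepsilon+|d_i^\varepsilon|)$ converges weakly to a measure $\mathfrak n$. Choose as origin a Lebesgue point of $a_i,d_i,\Theta$ at which $\mathfrak n(\overline B_r)=O(r^2)$. Almost every point qualifies.

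Let $\phi_r=\phi(\cdot/r)$, with $0\le\phi\in C_c^\infty(B_1)$ nonzero. Put
$$\tilde a_i=\phi_r(a_i^\varepsilon-a_i(0)),\quad\tilde d_i=\phi_r(d_i^\varepsilon-d_i(0)),\quad G_i=\partial_t\tilde a_i+\partial_x\tilde d_i,\quad Y_i=\int_{-\infty}^x\tilde a_i\,dx'.$$
Then $\limsup_\varepsilon\|G_i\|_{L^1}=O(r)$. Differentiating $\int Y_1\tilde a_2\,dx$ in time gives
$$\Big|\iint(\tilde a_1\tilde d_2-\tilde a_2\tilde d_1)\Big|\le2\|G_1\|_{L^1}\|Y_2\|_\infty+\|G_2\|_{L^1}\|Y_1\|_\infty .$$

For a fixed smooth $\zeta$, integrate the equation for $\tilde a_i$ against $\zeta(x/r)$ up to time $t$. Weak $L^1$ convergence makes the resulting time primitives converge uniformly, so
$$\limsup_\varepsilon\,\sup_t\Big|\int\zeta(x/r)\,\tilde a_i\,dx\Big|\le C\mathfrak n(\overline B_r)+\frac Cr\int_{B_r}\big(|a_i-a_i(0)|+|d_i-d_i(0)|\big)=o(r).$$
Since $\tilde a_i\ge-C$, we may bracket the indicators of half-lines between finitely many such $\zeta$. This gives $\limsup_\varepsilon\|Y_i\|_\infty=o(r)$. Divide the preceding bilinear estimate by $r^2$, and let $\varepsilon\to0$ and then $r\to0$. ∎

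Pass to a subsequence along which $(\rho^\varepsilon,m^\varepsilon)$ generates a Young measure $\nu=\nu_{t,x}$. By Proposition 5.1, for almost every $(t,x)$, the measure $\nu$ does not charge $\{\rho=0,\ m\ne0\}$ and integrates $\rho p+\rho|u|^3$.

Let $\varrho=\int\rho\,d\nu$. If $\varrho=0$, then $\nu=\delta_{(0,0)}$. Otherwise, $\mu=\rho\nu/\varrho$ is a probability measure on $\mathbb H$. Write $\langle\cdot\rangle$ for integration against $\mu$, and put $\bar E(\psi)=\langle E^\psi\rangle$ and $\bar Q(\psi)=\langle Q^\psi\rangle$. Note that
$$\langle v+p+c+|u|\rangle<\infty .$$

**Proposition 5.3.** *For almost every $(t,x)$ with $\varrho>0$, and all $\psi,\psi_1,\psi_2\in C_b^1(\mathbb R)$,*
$$\langle W(\psi_1,\psi_2)\rangle=\bar E(\psi_1)\bar Q(\psi_2)-\bar E(\psi_2)\bar Q(\psi_1),\tag{5.4}$$
$$\big\langle(u-\langle u\rangle)E^\psi+vQ^\psi\big\rangle=\varrho^{-1}\bar Q(\psi).\tag{5.5}$$

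*Proof.* First take $0\le\psi_i\in C_c^\infty$, and set $a_i^\varepsilon=\eta^{\psi_i}$ and $d_i^\varepsilon=q^{\psi_i}-\varepsilon E^{\psi_i'}u_x$. These are locally equi-integrable by (3.3) and Proposition 5.1. By (5.1) and (5.2), $g_i^\varepsilon$ is bounded in $L^1$.

The determinant in Lemma 5.2 equals $\rho W+O(\varepsilon\rho|u_x|)$, and the error tends to zero in $L^1_{loc}$. Lemma 3.4 gives $\rho W=o(\rho p)$ as $\rho\to\infty$, so $\rho W$ is locally equi-integrable. Hence
$$\int\rho W\,d\nu=\int\eta^{\psi_1}d\nu\int q^{\psi_2}d\nu-\int\eta^{\psi_2}d\nu\int q^{\psi_1}d\nu .$$
Use a countable dense family, bilinearity and dominated convergence, with $|W|\le Cp$ from (3.3). This extends the identity to all $\psi_i\in C_b^1$ outside a single null set. The choice $\psi_1=1$ gives (5.5), and substituting (5.5) back gives (5.4). ∎

## 6. Regularity of the averaged kernel

Fix $\mu$ as in Proposition 5.3. Let $O$ be the union of the intervals $(z,w)$ over all points of $\operatorname{supp}\mu\subset\mathbb H$. Fix an even $0\le\psi_0\in C_c^\infty$ with $\psi_0(0)>0$ and $\int\psi_0=1$.

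**Proposition 6.1.** *For every $\psi\in C_c^\infty$, locally uniformly in $y\in O$,*
$$\frac{\bar E(\psi_{y,\delta})}{\bar E((\psi_0)_{y,\delta})}\to\int\psi\qquad\text{as }\delta\to0 .$$

*Proof for $\gamma<3$.* Here $\sqrt{c(r)}/r$ is regularly varying with index $\alpha-1>0$. By Lemma 3.3, $K$ is continuous in $s\in\mathbb R$ and $K\le C/\underline k$. Moreover $1/\underline k\le C(1+v)$, since $k$ has index $(\gamma-1)/2<1$ as a function of $\rho$. Thus $s\mapsto\langle K(s)\rangle$ is continuous, and it is positive on $O$. ∎

*Proof for $\gamma\ge3$.* Now $\frac12<\alpha\le1$. Let $y_n\to y\in O$ and $\delta_n\to0$, and put $\psi^n=\delta_n^{-1}\psi_{y_n,\delta_n}$. It suffices to prove the assertion along a subsequence. By Fatou's lemma and Lemma 3.3,
$$\liminf\bar E(\psi^n)>0\qquad\text{if }0\le\psi\not\equiv0.\tag{6.1}$$
Write $\kappa(\psi)=\bar Q(\psi)/\bar E(\psi)$, $\kappa_n=\kappa(\psi_0^n)$ and $\bar E_n=\bar E(\psi_0^n)$.

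**Step 1. If $0\le\psi\not\equiv0$, then $\kappa(\psi^n)-\kappa_n\to0$.**

Let $\psi$ and $\psi_0$ be supported in $[-A,A]$. Write $W_n=W(\psi_0^n,\psi^n)$, and fix a small $k_0$. By reflection, it is enough to estimate $W_n$ where $u\le y_n$.

If $k\le2A\delta_n$, then $f_-\le C/\delta_n$ for both pairs. If $2A\delta_n\le k\le k_0$, then $f_-\le C/k$ by (3.6). In both cases $f_-\le C/k$, so
$$|W_n|\le C\,\frac{c(k)}k\,\big(E^{\psi_0^n}+E^{\psi^n}\big)\qquad\text{for }k\le k_0 .$$

For $k\ge k_0$, put $r_n=\min\{|w-y_n|+\delta_n,1\}$. Lemmas 3.2 and 3.3 give $f_-\le C\sqrt{c(r_n)}$ and $f_+\le C\sqrt{c(r_n)}/r_n$ for both pairs, with $C$ depending on $k_0$. Hence
$$|W_n|\le C\,c(k)\,\frac{c(r_n)}{r_n}\le C\,c(k).$$
In particular, $W_n\to0$ when $y$ is an endpoint of $[z,w]$. At all other states, $W_n\to0$ by continuity of $K_\pm$.

Dominated convergence, (5.4) and (6.1) now give
$$\limsup|\kappa(\psi^n)-\kappa_n|\le C\sup_{k\le k_0}c(k)/k ,$$
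with $C$ independent of $k_0$. Let $k_0\to0$.

**Step 2. Tests on either side of $y$.**

A *right test* is a function $\psi_R\ge0$ supported in $(y,\infty)$, with $\psi_R'\in C_c^\infty$. *Left tests* $\psi_L$ are the mirror images. By (3.6), $f_+^{\psi_0^n}$ is bounded on the support of $f^{\psi_R}_\pm$. So (3.4) gives $\langle W(\psi_0^n,\psi_R)\rangle\ge-C$. When $\bar E(\psi_R)>0$, this reads
$$\kappa(\psi_R)-\kappa_n\ge-C/\bar E_n.\tag{6.2}$$
Such tests exist on both sides because $y\in O$. Hence $\kappa_n$ is bounded, and we may assume $\kappa_n\to\kappa_*$.

We claim that there are tests with
$$\kappa(\psi_L)<\kappa_*<\kappa(\psi_R).\tag{6.3}$$
By reflection, it suffices to rule out that $\bar Q(\psi_R)\le\kappa_*\bar E(\psi_R)$ for all right tests. Suppose that this holds.

For $R>y$, choose a nondecreasing right test $\psi_R$ that is positive exactly on $(R,\infty)$. Its entropy satisfies $|E_k|\le E_u$ and vanishes for $k\le R-u$. Thus (3.3) gives
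$$Q^{\psi_R}\ge c\big((R-u)_+\big)E^{\psi_R}.\tag{6.4}$$
By (5.5) and our supposition, $\langle uE^{\psi_R}+Q^{\psi_R}\rangle\le C\bar E(\psi_R)$, with $C$ independent of $R$. On the other hand, $\inf_u\{u+c((R-u)_+)\}\to\infty$ as $R\to\infty$, by Lemma 2.1(b). Hence $\bar E(\psi_R)=0$ for large $R$. That is, $w_+=\sup_{\operatorname{supp}\mu}w$ is finite.

Now let $R\uparrow w_+$, and consider the probability measures $\mu_R=E^{\psi_R}\mu/\bar E(\psi_R)$. By (6.4) and Lemma 2.1(b),
$$0\le c-Q^{\psi_R}/E^{\psi_R}\le C(w_+-R)(1+c)\qquad\mu_R\text{-almost everywhere}.$$
Since $\kappa(\psi_R)\le\kappa_*$, the measures $c\mu_R$ have bounded mass. Along a subsequence, $\kappa(\psi_R)\to\kappa_+\in[0,\kappa_*]$, and $c\mu_R$ converges vaguely on $\overline{\mathbb H}$ to a finite measure $\mu_+$ on the ray $w=w_+$.

Divide (5.4), for the pair $(\psi,\psi_R)$, by $\bar E(\psi_R)$. Lemma 3.4 allows us to pass to the limit, and we obtain
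$$\kappa_+\bar E(\psi)-\bar Q(\psi)=\int f_-^\psi\,d\mu_+\qquad\text{for }\psi\in C_c^\infty.\tag{6.5}$$

A nonincreasing left test whose derivative is negative somewhere in $O$ has $\bar Q<0$, by (3.3). Truncating it near $-\infty$ gives $0\le\psi\in C_c^\infty(-\infty,y)$ with $\bar Q(\psi)<0$. So (6.5) implies $\mu_+(\{z<y\})>0$.

Apply (6.5) to $\psi_0^n$. Fatou's lemma gives $\liminf\bar E_n(\kappa_+-\kappa_n)>0$. As $\kappa_+\le\lim\kappa_n$, this forces $\bar E_n\to\infty$. By (6.2), every right test with $\bar E>0$ then has $\kappa\ge\kappa_*\ge\kappa_+$. But (6.5) gives $\kappa(\psi)<\kappa_+$ for any nonzero $0\le\psi\in C_c^\infty(O\cap(y,w_+))$. This contradiction proves (6.3).

**Step 3. Mean value inequalities.**

Let $Y=0$ if $\alpha=1$. Otherwise, let $Y>0$ be a random variable with density
$$\pi^{-1}\sin(\pi\alpha)\,Y^{-\alpha}(1+Y)^{-1}.$$
For $r>0$, let $P_r$ be the law of $r(1+Y)$. This is the classical first-passage law of the $\alpha$-stable subordinator. Beta integrals give
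$$s_+^{\alpha-1}*P_r=s^{\alpha-1}\mathbf 1_{s>r},\qquad\mathbb E\,Y^{\alpha-1/2}=\sin\pi\alpha<1.\tag{6.6}$$

Take a nonzero $0\le\phi\in C_c^\infty$ and a small $\epsilon>0$. Put $P=(1-\epsilon)\mathbf 1_{[r,1/\epsilon]}P_r$. For $A$ so large that $\phi$ and $\phi*P$ are supported in $(-A,A)$, set
$$\psi^+=(1+s/A)^{-\alpha}\phi,\qquad\psi^-=(1+s/A)^{-\alpha}(\phi*P),\qquad\psi=\psi^+-\psi^- .$$
For the limit law, (4.2) shows that $F_+^\psi$ on the line $z=-A$ is a positive multiple of
$$k^{-\alpha}\big(s_+^{\alpha-1}*(\phi-\phi*P)\big)(w).$$
By (6.6), this is at least $\epsilon k^{-\alpha}(s_+^{\alpha-1}*\phi)(w)$. Therefore $F^\psi_+/\beta_0$ is bounded below by a positive constant on this line for $w\ge s_1:=r+\inf\operatorname{supp}\phi$.

For $w\le s_1$, we have $F_+^\psi\ge0$ for every law, since $\psi\ge0$ on $(-\infty,s_1]$. By Lemma 4.2(c) and convergence on bounded sets, for large $n$ the law $c_{\delta_n}$ therefore has $F_+^\psi\ge0$ on $z=-A$, $w\le2/\delta_n$. Also $F_-^\psi=0$ on $w=-A$. The maximum principle yields, in the original variables,
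$$f_+^{\psi^n}\ge0\qquad\text{on }\{z\le y_n-A\delta_n,\ w\le y+1\}.$$

Take $\psi_L$ from (6.3). On the support of $f_\pm^{\psi_L}$, the quantity $y-z$ is bounded below by a positive constant. There, by Lemma 3.3, $f_-^{\psi^n}$ converges boundedly to $K_-(y)\int\psi$. Where also $w>y+1$, the function $f_+^{\psi^n}$ converges boundedly to $K_+(y)\int\psi$. Hence
$$\liminf\langle W(\psi_L,\psi^n)\rangle\ge-C\Big|\int\psi\Big|,$$
with $C$ independent of $\psi$. Define positive functionals $a_n(\psi)=\bar E(\psi^n)/\bar E_n$. Using (5.4), Step 1 and $\kappa_*>\kappa(\psi_L)$, we obtain
$$(1+o(1))\,a_n(\psi^+)\ge(1-o(1))\,a_n(\psi^-)-C\Big|\int\psi\Big|-o(1).\tag{6.7}$$
The right test in (6.3) gives the mirror image.

With $\phi=\psi_0$ and varying $r$, these inequalities show that the $a_n$ are locally bounded measures. Along a subsequence they converge to a measure $a$ with $a(\psi_0)=1$. In (6.7), let $n\to\infty$, then $A\to\infty$, and then $\epsilon\to0$. The result is
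$$a(\phi)\ge a(\phi*P_r),$$
together with its mirror image.

**Step 4. The Liouville argument.**

The function $H(x)=a(\phi(\cdot-x))$ is continuous and nonnegative. Given $x\neq x_0$, apply Step 3 with $r=|x-x_0|$, in the direction from $x$ towards $x_0$. This gives
$$H(x)\ge\mathbb E\,H\big(x_0-(x-x_0)Y\big).$$
Iterating with independent copies of $Y$,
$$H(x)\ge\mathbb E\,H\big(x_0+(-1)^j(x-x_0)Y_1\cdots Y_j\big).$$
By (6.6), $Y_1\cdots Y_j\to0$ almost surely. Fatou's lemma gives $H(x)\ge H(x_0)$. So $H$ is constant for every $\phi$, and $a$ is Lebesgue measure. ∎

## 7. The Young measure and proof of the main result

**Theorem 7.1.** *Let $p$ be admissible. A probability measure $\mu$ on $\mathbb H$ with $\langle v+p+|u|\rangle<\infty$ that satisfies (5.4) and (5.5) is a Dirac mass.*

*Proof.* Section 6 used only these properties of $\mu$. We first show that
$$\mu(\{w\in O\})=\mu(\{z\in O\})=0.\tag{7.1}$$

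By Lemma 4.3, choose an even $\psi\in C_c^\infty$ with zero mean, and a family $\Psi_\delta$ from Lemma 4.1, with $\psi$ and $\Psi_0$ both close to $\Psi_*$. Set
$$\psi_1=\psi',\quad\psi_2=\psi,\qquad\Phi_1=\Psi_\delta',\quad\Phi_2=\Psi_\delta .$$
Keep $\psi_0$ as in Section 6, and enlarge $A$ so that $(-A,A)$ contains the supports of the $\psi_i$. With $W_{ij}=W_\delta(\psi_i,\Phi_j)$, define
$$D_\delta=W_{12}-W_{21}-|W_{12}+W_{21}|-|W_{11}|-|W_{22}|-\epsilon\big(|W_{01}|+|W_{02}|\big).$$
If both approximants were $\Psi_*$ and $\epsilon$ were zero, $D_0$ would equal $2W_0(\Psi_*',\Psi_*)$. So, by (4.4), (4.5) and Lemma 4.2(a), we can fix the approximants and then $\epsilon>0$ such that
$$\int D_0\,du\ge\lambda\,\omega_0(k)\qquad\text{for all }k>0.\tag{7.2}$$
The function $D_0$ is even in $u$.

*The commutation relation gives an upper bound.* Fix $\zeta\in C_c^\infty(O)$. For $y\in\operatorname{supp}\zeta$, let
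$$M_{ij}=\Big\langle W_{ij}\Big(\frac k\delta,\frac{u-y}\delta\Big)\Big\rangle,\qquad t_i=\frac{\bar E((\psi_i)_{y,\delta})}{\bar E((\psi_0)_{y,\delta})}.$$
The function $(\psi_i-t_i\psi_0)_{y,\delta}$ has $\bar E=0$. By (4.1) and (5.4), the $2\times2$ matrix $M'_{ij}=M_{ij}-t_iM_{0j}$, $i,j\in\{1,2\}$, therefore has rank at most one. From $M'_{12}M'_{21}=M'_{11}M'_{22}$, we get
$$|M'_{12}-M'_{21}|\le|M'_{12}+M'_{21}|+|M'_{11}|+|M'_{22}| .$$
Proposition 6.1 gives $t_1,t_2\to0$ uniformly on $\operatorname{supp}\zeta$. Hence, for small $\delta$,
$$\Big\langle D_\delta\Big(\frac k\delta,\frac{u-y}\delta\Big)\Big\rangle\le\big(2|t_1|+2|t_2|-\epsilon\big)\big(|M_{01}|+|M_{02}|\big)\le0.\tag{7.3}$$

*Averaging in $y$ gives a lower bound.* Fix $k_1\ge2$, and consider a state $(k,u)$ with $k\le k_1$. On the support of $D_\delta(k/\delta,(u-y)/\delta)$, we have $|y-w|\le A\delta$ if $y\ge u$, and $|y-z|\le A\delta$ if $y\le u$.

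By (7.2), evenness and Lemma 4.2(a), for small $\delta$ the integral over each of these two half-lines is at least $\frac\lambda3\delta\,\omega_\delta(k/\delta)$. The integral of the absolute value is at most $C\delta\,\omega_\delta(k/\delta)$. For $|y-w|\le A\delta$,
$$|\zeta(y)^2-\zeta(w)^2|\le C\delta|\zeta(w)|+C\delta^2 ,$$
and likewise near $z$. Young's inequality then gives
$$\int\zeta(y)^2D_\delta\Big(\frac k\delta,\frac{u-y}\delta\Big)dy\ge\delta\,\omega_\delta(k/\delta)\Big(\frac\lambda4\big(\zeta(w)^2+\zeta(z)^2\big)-C\delta^2\Big).$$
For $k>k_1$, Lemma 4.2(b) bounds the same integral below by $-C\delta^2\sqrt{c(k)}$, with $C$ independent of $k_1$.

Integrate against $\mu$, use (7.3), and divide by $\delta^2$. Since $\omega_\delta$ is bounded and $\omega_\delta(k/\delta)=\delta\beta(k)$ for $k>\delta$,
$$\frac\lambda4\Big\langle\beta\big(\zeta(w)^2+\zeta(z)^2\big)\mathbf 1_{\delta<k\le k_1}\Big\rangle\le C\delta+C\big\langle\sqrt c\,\mathbf 1_{k>k_1}\big\rangle .$$
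Let $\delta\to0$ and then $k_1\to\infty$. As $\beta>0$, this proves (7.1).

Since $O$ is open, (7.1) implies that distinct points of $\operatorname{supp}\mu$ have disjoint intervals $(z,w)$. In particular, each point of the support is isolated, and so is an atom.

Suppose there are two atoms $U_1,U_2$, and take $\psi_i\in C_c^\infty(z_i,w_i)$. The left side of (5.4) vanishes. Fixing $\psi_2\ge0$ nonzero, we get $Q^{\psi_1}(U_1)=\kappa E^{\psi_1}(U_1)$, with $\kappa$ independent of $\psi_1$. The kernels have no atoms, so this identity extends to $\psi_1=1$ and $\psi_1=s$. The first choice gives $\kappa=0$, and the second gives $p(U_1)=0$. This is impossible. ∎

*Proof of Theorem 1.4.* We first construct the approximations. On $|x|\le j$, truncate $\rho_0$ to $[1/j,j]$, and replace $u_0$ by $\bar u$ wherever $\rho_0\notin[1/j,j]$ or $|u_0|>j$. On $|x|>j$, use $(\bar\rho,\bar u)$. For large $j$, this does not increase $\mathcal E$, and the densities and momenta converge in $L^1_{loc}$. Mollify so that the energy increases by at most one. Then let $j=j(\varepsilon)\to\infty$ slowly enough that the weighted derivative bound holds. Proposition 5.1 gives the global viscous solutions.

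At almost every point with $\varrho>0$, Theorem 7.1 shows that $\mu$ is a Dirac mass. Then (5.5), with $\psi$ chosen so that $Q^\psi\ne0$ at that mass, gives $\langle v\rangle=1/\varrho$. Hence $\nu(\{\rho>0\})=\varrho\langle v\rangle=1$. Thus $\nu_{t,x}$ is a Dirac mass almost everywhere, and a subsequence of $(\rho^\varepsilon,m^\varepsilon)$ converges almost everywhere to some $(\rho,m)$.

By (5.3), $\rho^\varepsilon$ is locally bounded in $L^2$ and $m^\varepsilon$ in $L^{3/2}$, which gives the stated strong convergence. The same estimate makes $p(\rho^\varepsilon)$ locally equi-integrable up to $t=0$. The inequality $\rho u^2\le\rho^{1/3}(\rho|u|^3)^{2/3}$ does the same for the convective term, and shows that this term tends to zero on the vacuum set of the limit. Since $\varepsilon u^\varepsilon_x\to0$ in $L^2$, the limit solves the Cauchy problem for (1.1). The energy bound follows from (5.2) and Fatou's lemma.

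It remains to verify condition 3 of Definition 1.3. Push the measures $\varepsilon u_x^2\,dx\,dt$ and $\varepsilon u_xk_x\,dx\,dt$ forward under $(t,x)\mapsto(t,x,k^\varepsilon,u^\varepsilon)$. By (5.2), along a subsequence they converge vaguely on $\mathbb R^2_+\times\overline{\mathbb H}$ to measures $\mathfrak l_1\ge0$ and $\mathfrak l_2$, which are finite for bounded times. Define $\mathfrak m$ by
$$\int\phi(t,x)\theta(s)\,d\mathfrak m=-\int\phi\,E^\theta\,d\mathfrak l_1-\int\phi\,\frac{Q^\theta}c\,d\mathfrak l_2 .$$
Since $K_\pm$ are probability measures, $\mathfrak m$ is finite for bounded times.

For $\theta\in C_c^\infty$, the functions $E^\theta$ and $Q^\theta/c$ are continuous on $\overline{\mathbb H}$ and vanish at infinity, by Lemma 3.4. We may therefore pass to the limit in (5.1), obtaining $\partial_t\chi+\partial_x\sigma=\partial_s^2\mathfrak m$. Finally, $E^1=1$ and $Q^1=0$, so
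$$\mathfrak m(U\times\mathbb R)=-\mathfrak l_1(U\times\overline{\mathbb H})\le0 .\qquad∎$$
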